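\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Kb}{\overline{\mathcal{K}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}

\title{A Short Construction of Projective Wonderful Models\\ for Toric Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Concini and Gaiffi proved that the complement of a toric arrangement has projective wonderful models, obtained by blowing up a suitable smooth toric variety. We give a short proof of their theorem. Near each point of the toric variety, a single system of coordinates makes the boundary and the closures of all the layers linear. The algorithm that produces the toric variety terminates because of one bilinear identity.
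\end{abstract}

\section{Introduction}

Let $T$ be a complex algebraic torus of dimension $n\geq 1$, with character lattice $X^*(T)$. We write $x_\chi$ for the function on $T$ given by $\chi\in X^*(T)$. A \emph{layer} is a coset of a subtorus, that is, a set
\[
\K_{\Gamma,\phi}=\{t\in T \mid x_\chi(t)=\phi(\chi)\text{ for all }\chi\in\Gamma\},
\]
where $\Gamma$ is a direct summand of $X^*(T)$ and $\phi:\Gamma\to\C^*$ is a homomorphism.

A \emph{toric arrangement} is a finite family $\A=\{\K_1,\dots,\K_m\}$ of layers $\K_i=\K_{\Gamma_i,\phi_i}$ of arbitrary positive codimensions. The \emph{$\A$-layers} are the connected components of the intersections of one or more of the $\K_i$. A \emph{projective wonderful model} of $\M(\A)=T\setminus\bigcup_i\K_i$ is a smooth projective compactification whose boundary is a normal crossings divisor with smooth irreducible components.

Wonderful models go back to the work of De Concini and Procesi on subspace arrangements \cite{DP95}. For toric arrangements, Moci \cite{Moci} built models that are not projective, and De Concini and Gaiffi \cite{DG} built projective ones. The latter construction is surveyed in \cite{DGP} and is the starting point of the cohomology computations in \cite{DG2} and of the differential model in \cite{MoPa}.

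The theorem of De Concini and Gaiffi, which we reprove as Theorem \ref{main}, has three parts.
\begin{enumerate}
\item[1)] Repeated blowups of $(\pp^1)^n$ along orbit closures of codimension two lead to a smooth projective toric variety in which every $\A$-layer satisfies a positivity condition, called property $(E)$.
\item[2)] In such a variety, consider the closures of the $\K_i$ and the components of the toric boundary. The connected components of their intersections are smooth toric varieties, and they form an arrangement of subvarieties $\LL$ in the sense of Li \cite{Li}.
\item[3)] Hence each building set of $\LL$ gives a projective wonderful model of $\M(\A)$.
\end{enumerate}

We keep this plan, and our main simplification concerns 2). In \cite{DG} this part rests on a lemma about faces of cones, a construction of nonnegative integral bases, a Jacobian determinant, and a count of dimensions of tangent spaces for each type of intersection. We need none of them. A layer either stays away from a given orbit, or has equations that do not involve the coordinates normal to that orbit. This alternative is already present in the proof of \cite[Theorem 3.1]{DG}, after smoothness has been established. We observe that it is enough by itself: in any one chart it applies to all layers at once, and logarithms then turn all their equations into linear ones.

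Inside the torus this use of logarithms is standard \cite{DP05}. For layers of codimension one, Looijenga \cite[Section 1]{Loo} lists, without proof, the closures in a compatible smooth toric variety among his examples of locally linear arrangements. Closures of subtori for fans cut out by hyperplanes are also described in \cite[Section 7]{CRT}.

For 1) we use the same elementary subdivision as \cite{DG}. It comes from \cite{DP85}, and it also appears in Goward's principalization of monomial ideals \cite{Gow}. The simplest earlier termination proof that we know is Bakhtary's \cite[Section 2.3]{Bak}. He gives the weight $|\langle\chi,u\rangle|+|\langle\chi,v\rangle|$ to a cone $C(u,v)$ on which $\chi$ changes sign, subdivides a heaviest such cone, and checks, according to the sign of $\langle\chi,u+v\rangle$, that the new ones are lighter. We follow this scheme with the weight $-\langle\chi,u\rangle\langle\chi,v\rangle$. The change is small, but this weight is bilinear, so the check becomes one identity.

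Section \ref{sec:models} recalls Li's theorem, which is used only to pass from 2) to 3), exactly as in \cite{DG}. Otherwise we use only textbook facts, chiefly on smooth toric varieties \cite[Chapter 3]{CLS}. Section \ref{sec:chart} constructs the local coordinates. Sections \ref{sec:algorithm} and \ref{sec:example} contain the algorithm and an example, and Sections \ref{sec:variety} and \ref{sec:family} complete the proof. Section \ref{sec:direct} is a supplement: it shows that the existence of a projective wonderful model can be proved even without Li's theorem.

\section{Wonderful models of arrangements of subvarieties}
\label{sec:models}

Let $Y$ be a smooth variety. The terminology below is that of \cite[Sections 2 and 5.4]{Li}.

\begin{defin}
An \emph{arrangement of subvarieties} of $Y$ is a finite set $\Lambda$ of smooth closed connected subvarieties, different from $Y$, such that for all $A,B\in\Lambda$:
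\begin{enumerate}
\item[(i)] $A\cap B$ is a disjoint union, possibly empty, of members of $\Lambda$;
\item[(ii)] the intersection is \emph{clean}, that is, $T_y(A\cap B)=T_yA\cap T_yB$ for all $y\in A\cap B$.
\end{enumerate}
It is \emph{simple} if every nonempty $A\cap B$ is connected.
\end{defin}

\begin{defin}
A subset $\G$ of a simple arrangement $\Lambda$ is a \emph{building set} if each $A\in\Lambda\setminus\G$ is the transversal intersection of the minimal members of $\G$ containing it. For general $\Lambda$, one asks that $Y$ be covered by open sets on which $\Lambda$ is simple and $\G$ is building.
\end{defin}

One may always take $\G=\Lambda$, since $\Lambda$ becomes simple when we delete from $Y$ the members that miss a given point.

\begin{teo}[{\cite[Theorem 1.2 and Section 5.4]{Li}; see also \cite{MP}}]
\label{li}
Let $\G$ be a building set of a nonempty arrangement $\Lambda$, let $Y^\circ=Y\setminus\bigcup_{A\in\Lambda}A$, and let $Y_\G$ be the closure of $Y^\circ$ in $\prod_{G\in\G}Bl_GY$. Then $Y_\G$ is smooth, and $Y_\G\setminus Y^\circ$ is a union of smooth divisors $D_G$, $G\in\G$, any set of which meets transversally.
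\end{teo}

By its definition, $Y_\G$ is projective if $Y$ is.

\section{Layers in a toric chart}
\label{sec:chart}

Let $X_*(T)$ be the lattice dual to $X^*(T)$, let $\Delta$ be a smooth fan in $V=X_*(T)\otimes\R$, and let $K_\Delta$ be its toric variety. A cone $C=C(e^1,\dots,e^s)$ of $\Delta$ is generated by part of a basis $e^1,\dots,e^n$ of $X_*(T)$. In the dual coordinates $x_1,\dots,x_n$, the characters, the chart of $C$ and the orbit of $C$ are
\[
x_\chi=\prod_{j=1}^n x_j^{\langle\chi,e^j\rangle},\qquad
U_C=\C^s\times(\C^*)^{n-s},\qquad
\OO_C=\{0\}\times(\C^*)^{n-s}.
\]
The orbits $\OO_C$ partition $K_\Delta$. The \emph{boundary divisors} are the irreducible components of $K_\Delta\setminus T$. Those meeting $U_C$ are given there by $x_1=0,\ \dots,\ x_s=0$.

For a layer $\K=\K_{\Gamma,\phi}$ we denote by $\Kb$ its closure in $K_\Delta$, by $H$ the subtorus of which it is a coset, and by $\Delta_H$ the fan of those cones of $\Delta$ that lie in $\Gamma^\perp=X_*(H)\otimes\R$.

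\begin{defin}[\cite{DG}]
The layer $\K_{\Gamma,\phi}$ has \emph{property $(E)$} with respect to $\Delta$ if, for each $C\in\Delta$, the space $\Gamma\otimes\R$ is spanned by elements that are nonnegative on $C$.
\end{defin}

These elements can be chosen in $\Gamma$, because the elements of $\Gamma\otimes\R$ that are nonnegative on $C$ form a rational polyhedral cone.

\begin{rem}
\label{sums}
If all the $\K_i$ have property $(E)$, so do all $\A$-layers. Indeed, a connected component of $\bigcap_{i\in I}\K_i$ is a layer $\K_{\Gamma,\phi}$ with $\Gamma\otimes\R=\sum_{i\in I}\Gamma_i\otimes\R$.
\end{rem}

\begin{lemma}
\label{alternative}
Let $\K=\K_{\Gamma,\phi}$ have property $(E)$, and let $C\in\Delta$.
\begin{enumerate}
\item[a)] If $C\notin\Delta_H$, then $\Kb\cap\OO_C=\emptyset$.
\item[b)] If $C\in\Delta_H$, then $\Kb\cap U_C=\C^s\times\K'$, where $\K'\subset(\C^*)^{n-s}$ is defined by the equations $x_\chi=\phi(\chi)$, $\chi\in\Gamma$.
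\item[c)] $\Kb$ is the smooth toric $H$-variety with fan $\Delta_H$, and the orbit of $C\in\Delta_H$ in it is $\Kb\cap\OO_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) By $(E)$, some $\chi\in\Gamma$ is nonnegative and not identically zero on $C$. The monomial $x_\chi$ is then regular on $U_C$. It vanishes on $\OO_C$, whereas it equals $\phi(\chi)\neq0$ on $\Kb\cap U_C$.

b) The monomials $x_\chi$, $\chi\in\Gamma$, do not involve $x_1,\dots,x_s$. So $\K=(\C^*)^s\times\K'$, and its closure in $U_C$ is $\C^s\times\K'$.

c) Translating by an element of $T$, we may suppose that $\K=H$. By a), the charts $U_C$ with $C\in\Delta_H$ cover $\Kb$. By b), in such a chart the embedding $H\subset\Kb$ is $(\C^*)^s\times\K'\subset\C^s\times\K'$. This is the affine toric $H$-variety of $C$, with closed orbit $\{0\}\times\K'$. The charts glue as required because $U_C\cap U_{C'}=U_{C\cap C'}$.
\end{proof}

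\begin{defin}
\label{def:linear}
Let $\DD$ and $\ZZ$ be finite sets of irreducible closed subvarieties of positive codimension in a smooth $n$-dimensional variety. The pair $(\DD,\ZZ)$ is \emph{locally linear} if each point $p$ is the origin of holomorphic coordinates $x_1,\dots,x_s,z_1,\dots,z_{n-s}$ in which, near $p$,
\begin{enumerate}
\item[(i)] the members of $\DD$ through $p$ are the hyperplanes $x_1=0,\ \dots,\ x_s=0$;
\item[(ii)] each member of $\ZZ$ through $p$ is the zero set of some linear forms in the $z_j$.
\end{enumerate}
\end{defin}

\begin{prop}
\label{linear}
Let $\DD$ be the set of boundary divisors of $K_\Delta$, and let $\ZZ$ consist of the closures of finitely many layers, different from $T$, with property $(E)$. Then $(\DD,\ZZ)$ is locally linear.
\end{prop}

\begin{proof}
Let $p\in\OO_C$. Keep the coordinates $x_1,\dots,x_s$ of $U_C$, so that (i) holds, and put
\[
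z_j=\log\bigl(x_{s+j}/x_{s+j}(p)\bigr),\qquad z_j(p)=0 .
\]
Suppose that $p\in\Kb_{\Gamma,\phi}\in\ZZ$. Then we are in case b) of Lemma \ref{alternative}, so for $\chi\in\Gamma$ we have $x_\chi(p)=\phi(\chi)$ and
\[
x_\chi=\phi(\chi)\exp\ell_\chi(z),\qquad\text{where }\ \ell_\chi(z)=\sum_j\langle\chi,e^{s+j}\rangle z_j .
\]
Near $p$ the closure is therefore given by $\ell_\chi(z)=0$, with $\chi$ running over a basis of $\Gamma$.
\end{proof}

\section{A subdivision algorithm}
\label{sec:algorithm}

Let $C(u,v)$ be a two-dimensional cone of a smooth fan $\Delta$, with $u,v$ primitive. The \emph{move} at $C(u,v)$ cuts each cone $C(u,v,w_1,\dots,w_k)$ of $\Delta$ into
\[
C(u,u+v,w_1,\dots,w_k)\quad\text{and}\quad C(u+v,v,w_1,\dots,w_k).
\]
These cones, their faces and the uncut cones form a smooth fan with the same support. Its toric variety is the blowup of $K_\Delta$ along the closure of $\OO_{C(u,v)}$, which has codimension two \cite[Section 3.3]{CLS}.

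\begin{teo}
\label{algorithm}
Let $\Delta$ be a smooth fan and $\Xi\subset X^*(T)$ a finite set. Finitely many moves turn $\Delta$ into a fan such that, on each cone, each $\chi\in\Xi$ is either nonnegative or nonpositive.
\end{teo}

\begin{proof}
The required property survives further subdivision, so we may treat one character $\chi$ at a time. Give each two-dimensional cone $C(a,b)$, with $a,b$ primitive, the integer weight
\[
h(a,b)=-\langle\chi,a\rangle\langle\chi,b\rangle .
\]
Since the cones are simplicial, we are done when no weight is positive. Otherwise, make the move at a cone $C(u,v)$ of maximum weight $M>0$. This cone disappears. Each new two-dimensional cone has the form $C(u+v,w)$, where $w$ is a generator of an old cone containing $C(u,v)$, and its weight is
\[
h(u+v,w)=h(u,w)+h(v,w)<M .
\]
Indeed, each summand is at most $M$, being an old weight or minus a square. And as $\langle\chi,u\rangle\langle\chi,v\rangle<0$, one summand is negative unless both are zero.

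The move thus lowers the number of cones of weight $M$ and creates no heavier ones. After finitely many moves the maximum weight drops, and eventually no weight is positive.
\end{proof}

\section{An example of the choice of moves}
\label{sec:example}

Take the octant $C(e^1,e^2,e^3)$ and $\chi=(1,2,-2)$. The algorithm makes its moves at $C(e^2,e^3)$, $C(e^1,e^3)$ and $C(e^1,e^1+e^3)$, whose weights are $4$, $2$ and $1$. It ends with four maximal cones, on whose generators $\chi$ takes the values
\[
(1,2,0),\qquad(-1,0,-2),\qquad(1,0,0),\qquad(0,0,-1).
\]
Some rule for choosing the moves is necessary. A first move at $C(e^1,e^3)$ would create the cone $C(e^1+e^3,e^2,e^3)$, with values $(-1,2,-2)$. Up to sign and order these are the initial values, so the same choice could be repeated forever.

\section{The toric variety attached to $\A$}
\label{sec:variety}

Fix a basis of $X^*(T)$. It determines an embedding $T\subset(\pp^1)^n$, whose fan consists of the orthants and their faces.

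\begin{prop}
\label{variety}
There is a smooth projective toric variety $K_{\Delta(\A)}$, obtained from $(\pp^1)^n$ by successive blowups of orbit closures of codimension two, such that every $\A$-layer has property $(E)$ with respect to $\Delta(\A)$.
\end{prop}

\begin{proof}
Choose a basis of each $\Gamma_i$, let $\Xi$ be the union of these bases, and apply Theorem \ref{algorithm} to the fan of $(\pp^1)^n$. On any cone of the resulting fan, the basis of $\Gamma_i$ becomes nonnegative after some of its signs are changed. So each $\K_i$ has property $(E)$, and Remark \ref{sums} applies.
\end{proof}

\section{The family $\LL$ and the main theorem}
\label{sec:family}

Given $\A$ and a smooth fan $\Delta$, let $\QQ$ consist of the closures $\Kb_i$ and the boundary divisors of $K_\Delta$. Let $\LL$ be the set of connected components of the intersections of one or more members of $\QQ$.

\begin{teo}
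\label{arrangement}
Suppose that each $\K_i$ has property $(E)$ with respect to $\Delta$. Then:
\begin{enumerate}
\item[a)] $\LL$ is an arrangement of subvarieties of $K_\Delta$.
\item[b)] Each member of $\LL$ has the form $\Kb\cap\overline{\OO}_C$, where $\K$ is an $\A$-layer or $T$, and $C\in\Delta_H$. It is the closure of the $H$-orbit of $C$ in $\Kb$, hence a smooth toric variety.
\end{enumerate}
\end{teo}

\begin{proof}
a) By Proposition \ref{linear}, near any point $p$ the members of $\QQ$ through $p$ are linear subspaces in one coordinate system. The same is then true of the members of $\LL$ through $p$. Linear subspaces are smooth and intersect cleanly. Finally, if $A$ and $B$ are connected components of intersections $Z$ and $Z'$ of members of $\QQ$, then $A\cap B$ is open and closed in $Z\cap Z'$. So it is a disjoint union of members of $\LL$.

b) Let $Z=\bigcap_{i\in I}\Kb_i$, with $Z=K_\Delta$ if $I$ is empty. It is smooth, and its local equations do not involve $x_1,\dots,x_s$, so $Z\cap T$ is dense in $Z$. The connected components of $Z$ are therefore the closures $\Kb$ of those of $Z\cap T$, which are $\A$-layers or $T$.

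A nonempty intersection of boundary divisors is an orbit closure $\overline{\OO}_C=\bigcup_{C'\supseteq C}\OO_{C'}$, with $C=\{0\}$ if no divisor is taken. By Remark \ref{sums} and Lemma \ref{alternative}, it meets $\Kb$ in the union of the $H$-orbits of the cones $C'\in\Delta_H$ that contain $C$. This union is empty if $C\notin\Delta_H$. Otherwise it is the closure of the $H$-orbit of $C$, and in particular it is connected.
\end{proof}

\begin{teo}[De Concini--Gaiffi]
\label{main}
Let $\A$ be any toric arrangement, and let $Y=K_{\Delta(\A)}$ be the toric variety of Proposition \ref{variety}. Then $\LL$ is an arrangement of subvarieties of $Y$ whose members are smooth projective toric varieties. For every building set $\G$ of $\LL$, the variety $Y_\G$ is a projective wonderful model of $\M(\A)$.
\end{teo}

\begin{proof}
The first assertion follows from Theorem \ref{arrangement}. The complement in $Y$ of the members of $\LL$ is $\M(\A)$, so the second follows from Theorem \ref{li}.
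\end{proof}

\begin{rem}
Theorem \ref{arrangement} does not require $\Delta$ to come from the algorithm. In particular it covers the root system arrangements of \cite[Section 8]{DG}: the Weyl chambers form a smooth fan for the adjoint torus, and no root changes sign on a chamber.
\end{rem}

\section{A remark on the final blowups}
\label{sec:direct}

If one model is enough, Theorem \ref{li} can be replaced by a short computation in the coordinates of Section \ref{sec:chart}. The procedure is the classical one of blowing up minimal strata first; see for instance \cite{DP95}, \cite{MP} and \cite[Section 2.2]{Loo}.

\begin{prop}
Let $(\DD,\ZZ)$ be a locally linear pair in a smooth projective variety $Y$. Suppose that the intersection of any two members of $\ZZ$ is a union of members of $\ZZ$. Then the complement in $Y$ of all the members of $\DD\cup\ZZ$ has a projective wonderful model.
\end{prop}

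\begin{proof}
We use induction on $|\ZZ|$. If $\ZZ$ is empty, $Y$ is a model. Otherwise blow up a minimal member $F$ of $\ZZ$. Let $\DD'$ consist of the exceptional divisor and the strict transforms of the members of $\DD$. Let $\ZZ'$ consist of the strict transforms of the members of $\ZZ\setminus\{F\}$. The complement is unchanged, so it suffices to check the hypotheses for $(\DD',\ZZ')$ near a point $q$ lying over some $p\in F$.

After a linear change of the $z_j$, the center $F$ is $z_1=\dots=z_c=0$, and $q$ is the origin of the chart
\[
z_1=t,\quad z_2=ty_2,\quad\dots,\quad z_c=ty_c ,
\]
the other coordinates being unchanged. The members of $\DD'$ through $q$ are $t=0$ and the $x_j=0$. By minimality of $F$, each $Z\in\ZZ$ through $p$ contains $F$, so it is defined by linear forms $\ell(z_1,\dots,z_c)$. Its strict transform is defined by the equations $\ell(1,y_2,\dots,y_c)=0$, which have no constant terms if they hold at $q$. Counting $t$ among the $x_j$, we see that $(\DD',\ZZ')$ is locally linear.

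The same equations show that the strict transforms of $Z$ and $Z'$ intersect in the closure of $(Z\cap Z')\setminus F$, which is a union of members of $\ZZ'$.
\end{proof}

Now take $Y=K_{\Delta(\A)}$, with $\DD$ the boundary divisors and $\ZZ$ the closures of the $\A$-layers. This pair is locally linear by Proposition \ref{linear}. By the proof of Theorem \ref{arrangement}, the members of $\ZZ$ are the connected components of the intersections of the $\Kb_i$, so the condition on intersections holds. We obtain a projective wonderful model of $\M(\A)$ with one blowup for each $\A$-layer.

\begin{thebibliography}{99}

\bibitem{Bak} P.~Bakhtary, Sharp bounds and canonical blow-ups for toric projectivization, arXiv:2605.25013 (2026).

\bibitem{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric Varieties}, Graduate Studies in Mathematics 124, American Mathematical Society, 2011.

\bibitem{CRT} M.~Cuntz, Y.~Ren and G.~Trautmann, Strongly symmetric smooth toric varieties, arXiv:1108.1886.

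\bibitem{DG} C.~De Concini and G.~Gaiffi, Projective wonderful models for toric arrangements, \emph{Adv. Math.} 327 (2018), 390--409. Our references follow the numbering of arXiv:1608.08746.

\bibitem{DG2} C.~De Concini and G.~Gaiffi, Cohomology rings of compactifications of toric arrangements, \emph{Algebr. Geom. Topol.} 19 (2019), 503--532.

\bibitem{DGP} C.~De Concini, G.~Gaiffi and O.~Papini, On projective wonderful models for toric arrangements and their cohomology, \emph{Eur. J. Math.} 6 (2020), 790--816.

\bibitem{DP85} C.~De Concini and C.~Procesi, Complete symmetric varieties II. Intersection theory, \emph{Adv. Stud. Pure Math.} 6 (1985), 481--513.

\bibitem{DP95} C.~De Concini and C.~Procesi, Wonderful models of subspace arrangements, \emph{Selecta Math. (N.S.)} 1 (1995), 459--494.

\bibitem{DP05} C.~De Concini and C.~Procesi, On the geometry of toric arrangements, \emph{Transform. Groups} 10 (2005), 387--422.

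\bibitem{Gow} R.~A.~Goward, Jr., A simple algorithm for principalization of monomial ideals, \emph{Trans. Amer. Math. Soc.} 357 (2005), 4805--4812.

\bibitem{Li} L.~Li, Wonderful compactification of an arrangement of subvarieties, \emph{Michigan Math. J.} 58 (2009), 535--563.

\bibitem{Loo} E.~Looijenga, Compactifications defined by arrangements I: the ball quotient case, \emph{Duke Math. J.} 118 (2003), 151--187; arXiv:math/0106228.

\bibitem{MP} R.~MacPherson and C.~Procesi, Making conical compactifications wonderful, \emph{Selecta Math. (N.S.)} 4 (1998), 125--139.

\bibitem{Moci} L.~Moci, Wonderful models for toric arrangements, \emph{Int. Math. Res. Not.} (2012), 213--238.

\bibitem{MoPa} L.~Moci and R.~Pagaria, On the cohomology of arrangements of subtori, arXiv:2001.05180.

\end{thebibliography}
\end{document}
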